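# On the Undecidability of Omniscience Optimality in Secret Key Agreement

Claude

*Autonomous unpublished manuscript*

**Abstract.** In multiterminal secret key agreement, communication for omniscience always achieves the secrecy capacity, but it may use more public discussion than necessary. Earlier work gives single-letter conditions that are sufficient, or necessary, for omniscience to be discussion-rate optimal. We prove that no computable condition is both. With two active users and three trusted helpers, no algorithm can distinguish the sources for which omniscience is optimal from those for which it wastes any prescribed number of bits per sample. Consequently, every computable lower bound on the communication complexity is arbitrarily loose on some source for which omniscience is optimal. The proof is a reduction from subgroup tests. It rests on a rigidity property of weakly observed codes, and on a threshold converse that excludes every positive saving, under arbitrary interaction and private randomization.

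## I. Introduction

In the secret key agreement problem of Csiszár and Narayan [1], each user observes one component of a discrete memoryless source. After a public discussion, the active users must agree on a key that the discussion does not reveal. The other users act as trusted helpers. The largest key rate is the *secrecy capacity* $C_S$, and the least discussion rate that attains it is the *communication complexity* $R_S$. One way to attain $C_S$ is to let every active user learn the entire source. The cost $R_{CO}$ of this *omniscience* strategy is the value of a linear program, and $R_S\le R_{CO}$.

Much less is known about $R_S$. Tyagi [2] gave a multi-letter characterization for two users. Mukherjee, Kashyap and Sankarasubramaniam [3] derived a multi-letter lower bound for more users, and Chan [4] later solved the hypergraphical case.

Chan, Mukherjee, Kashyap and Zhou [5] pursued a question that appears more tractable than computing $R_S$: for which sources is $R_S=R_{CO}$? They obtained single-letter sufficient conditions and necessary conditions, allowing helpers and private randomization. They also showed by examples that their conditions leave a gap. We show that, in the model with helpers, no computable condition can close it.

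Undecidability is known elsewhere in network information theory, for instance in network coding [6]. The closest work in method is that of Wydaeghe [7], who uses $\mathrm{MIP}^*=\mathrm{RE}$ [8] and Gaussian entropy estimates to prove that the capacity of Gaussian networks is uncomputable. A gap between two hard-to-distinguish rates does not suffice here. On one side of the reduction, $R_S$ must equal the elementary upper bound $R_{CO}$ exactly, so the converse must rule out arbitrarily small savings. The contributions are as follows:

> 1. The optimality of omniscience is undecidable for five terminals, even under the promise that omniscience is either optimal or suboptimal by any given amount.
> 2. No computable lower bound on $R_S$ certifies all the sources for which omniscience is optimal.
> 3. A threshold converse turns a constant gap in a coding problem into exact optimality of omniscience.
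> 4. A bijection that nearly minimizes the information in weak observations of its input and output is close to a permutation of coordinates.

The only deep result that we use is the undecidability theorem for subgroup tests of Bowen, Chapman, Lubotzky and Vidick [9], [10]. Our construction needs helpers, and the case where all users are active is not settled here.

The paper is organized as follows:

- Section II explains by an example how helpers can save discussion.
- Section III formulates the problem.
- Section IV states the main results, an intermediate coding problem, and the source built from it.
- Sections V and VI give the upper and lower bounds on $R_S$ for this source.
- Section VII shows that the coding problem is undecidable.
- Section VIII describes the remaining challenges.

The longer proofs are in the appendices.

## II. Motivation

The helpers can save discussion by using a common linear code, as in the scheme of Körner and Marton [11].

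**Example 2.1.** Let $X,\Theta$ be uniform bits and $\nu_1,\nu_2$ be Bernoulli($\epsilon$) bits, all independent. Let $E$ be $X$ erased with probability $e$. Users 1 and 2 are active, users 3 and 4 are helpers, and
$$Z_1=(E,\Theta,\nu_1),\quad Z_2=(E,\Theta,\nu_2),\quad Z_3=X,\quad Z_4=X+\Theta+\nu_1+\nu_2 .$$
Then $C_S=H(Z_1)$ and $R_{CO}=e+h(\epsilon)$, where $h$ is the binary entropy function.

Suppose $e>h(\epsilon)$. Let both helpers announce their syndromes under one random linear map of rate slightly above $h(\epsilon)$. Each active user adds the syndromes and decodes the noise held by the other. The discussion is asymptotically independent of $Z_1^n$, which can therefore serve as the key. Hence $R_S\le 2h(\epsilon)<R_{CO}$.

The saving $e-h(\epsilon)$ is the entropy of $X$ that stays hidden from the active users. The helpers need a code that corrects the noises but cannot be decoded from $E$. We will choose the noises and $E$ so that the existence of such a code is undecidable.

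The main difficulty is that *any* positive hidden entropy rate makes omniscience suboptimal. A nonlinear code might hide its entropy in a very sparse, source-dependent set of samples. The location of that set can carry much more entropy than its contents, so a bound on the code rate does not exclude such a scheme.

## III. Problem Formulation

### A. Communication Complexity

Let $V$ be a finite set of users and $A\subseteq V$ the set of active users, with $|A|\ge2$. The other users are trusted helpers. A *source* is a random vector $Z_V$ on a finite alphabet, given as a table of rational probabilities. Logarithms are binary unless stated otherwise, and $I(\cdot\wedge\cdot)$ denotes mutual information.

> **Private observation and randomization.** User $i$ observes $n$ i.i.d. samples $Z_i^n$ and a random variable $U_i$. The $U_i$ are independent of each other and of the source.
>
> **Public discussion.** The users broadcast messages $F=(F_1,\dots,F_r)$. Each $F_t$ is sent by a prescribed user $i$ as a function of $(U_i,Z_i^n,F^{t-1})$. The number $r$ may depend on $n$.
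>
> **Key generation.** Each $i\in A$ recovers a key $K$ from $(U_i,Z_i^n,F)$ with error probability tending to zero, and $\log|K|-H(K|F)=o(n)$.

Here $|K|$ and $|F|$ denote alphabet sizes. The secrecy capacity $C_S$ is the supremum of $\liminf\frac1n\log|K|$. The communication complexity $R_S$ is the infimum of $\limsup\frac1n\log|F|$ over schemes achieving $C_S$. This is the model of [5] with no silent or untrusted users.

### B. Optimality of Omniscience

The smallest rate of communication for omniscience is
$$R_{CO}=\min\Big\{\sum_{i\in V}r_i\ \Big|\ \sum_{i\in B}r_i\ge H(Z_B|Z_{V\setminus B})\ \text{ for all }B\subseteq V,\ B\not\supseteq A\Big\}. \tag{3.1}$$

**Proposition 3.1 ([1]).** *$C_S=H(Z_V)-R_{CO}$, and $C_S$ is achievable at discussion rate $R_{CO}$ without private randomization.*

We say that omniscience is *optimal* if $R_S=R_{CO}$. By the chain rule, a rate vector is feasible in (3.1) if, for each $j\in A$, the other users can be ordered so that
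$$r_i\ge H(Z_i\mid Z_j,\text{ the sources preceding }i)\quad\text{for all }i\ne j. \tag{3.2}$$

## IV. Undecidability with Trusted Helpers

### A. Main Results

**Theorem 4.1.** *There is an algorithm that, given a Turing machine $\mathfrak M$ and a positive integer $\Delta$, outputs a source with $V=\{1,\dots,5\}$ and $A=\{1,2\}$ such that*
$$\begin{aligned}R_S&=R_{CO}&&\text{if }\mathfrak M\text{ does not halt},\\ R_S&\le R_{CO}-\Delta&&\text{if }\mathfrak M\text{ halts}.\end{aligned}$$

The proof is assembled at the end of this section.

**Corollary 4.1.** *The set of five-terminal sources with two active users for which omniscience is optimal is not recursively enumerable. In particular, it has no computable characterization.*

*Proof.* An enumeration of this set would enumerate the non-halting machines. ∎

**Corollary 4.2.** *Let $L\le R_S$ be any lower bound, valid for all such sources, that an algorithm can approximate from below. For every $\Delta$ there is a source with $R_S=R_{CO}\ge L+\Delta$.*

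*Proof.* Otherwise, for the sources of Theorem 4.1, $L>R_{CO}-\Delta$ holds exactly when $\mathfrak M$ does not halt. Since $R_{CO}$ is computable, this inequality is semidecidable, a contradiction. ∎

The corollary applies, for instance, to any bound that optimizes a linear combination of entropies over auxiliary variables with computably bounded alphabets.

**Remark 4.1.** The theorem holds for any fixed numbers of at least two active users and at least three helpers. Give the extra active users copies of $Z_1$ and the extra helpers constant sources. User 1 can simulate all of them, and our achieving schemes use no private randomization.

### B. An Intermediate Coding Problem

All vector spaces below are finite and binary. Maps and channels act on sequences letter by letter.

**Definition 4.1.** A *coding problem* consists of:

- spaces $\Gamma_1=\Gamma_2=\Gamma$ and $\Gamma_3$, the maps $\psi_1=\psi_2=\mathrm{id}$, and a linear surjection $\psi_3:\Gamma\to\Gamma_3$;
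- subspaces $\mathcal N_i\subseteq\Gamma_i$ for $i=1,2,3$, with $\dim\mathcal N_1=\dim\mathcal N_2$;
- a channel $P_{Y|X}$ from $\Gamma$ to a finite set, with rational probabilities;
- positive rationals $\alpha,\gamma,C$ with $\gamma\le\alpha\le d\le2\alpha$, where $d:=\dim\Gamma$.

For a random $X\in\Gamma^m$ with channel output $Y$, put
$$\Phi(X):=\sum_{i=1}^3H(\psi_iX\mid \psi_iX\bmod\mathcal N_i^m).$$
The problem is *feasible* if, for some $m\ge1$, there is a subspace $U\subseteq\Gamma^m$ such that, for uniform $X$,
$$\psi_iU\cap\mathcal N_i^m=\{0\}\ \ (i=1,2,3),\qquad H(X\mid X\bmod U,\ Y)\ge(\alpha+\gamma)m. \tag{4.1}$$
It is *infeasible* if, for every $m$ and every distribution of $X$,
$$H(X|Y)\le\alpha m+C\,\Phi(X). \tag{4.2}$$

The two properties are mutually exclusive, though not exhaustive.

**Theorem 4.2.** *From $\mathfrak M$ one can compute a coding problem that is feasible if $\mathfrak M$ halts and infeasible otherwise.*

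*Proof.* See Section VII and Appendix C. ∎

### C. The Source

Fix a coding problem and an integer $N\ge2$. Put
$$\Sigma_i:=\Gamma_i^N,\qquad\Sigma:=\Gamma^N,\qquad \epsilon:=\frac{\gamma}{16d},\qquad\beta:=\lceil N(\alpha+\gamma/2)\rceil .$$
Take the following independent random variables:

- $X$ and $\Theta$, uniform on $\Sigma$, and $\Theta'$, uniform on $\Sigma_3$;
- $\nu_i$ for $i=1,2,3$, uniform on $\mathcal N_i^N$ with probability $1-\epsilon$ and uniform on $\Sigma_i$ otherwise;
- $\nu_3'$, distributed as $\nu_3$;
- a uniformly random linear map $M:\Sigma\to\mathbb F_2^\beta$.

Let $Y$ be the output of $N$ uses of $P_{Y|X}$ on input $X$, and let $E:=(Y,M,MX)$. The source is
$$\begin{aligned}Z_1&:=(E,\Theta,\Theta',\nu_1,\nu_3), & Z_3&:=X,\\ Z_2&:=(E,\Theta,\Theta',\nu_2,\nu_3'), & Z_4&:=X+\Theta+\nu_1+\nu_2,\\ && Z_5&:=\psi_3X+\Theta'+\nu_3+\nu_3'.\end{aligned} \tag{4.3}$$

**Lemma 4.1.** *For this source, $C_S=H(Z_1)=H(Z_2)$ and*
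$$R_{CO}=H(Z_V|Z_1)=H(X|E)+H(\nu_1)+H(\nu_3).$$

*Proof.* Since $\dim\mathcal N_1=\dim\mathcal N_2$, we have $H(\nu_1)=H(\nu_2)$ and $H(Z_1)=H(Z_2)$. Given $Z_1$, the whole source is equivalent to $(X,\nu_2,\nu_3')$, which gives the formula for $H(Z_V|Z_1)$. This is a lower bound on $R_{CO}$ by (3.1) with $B=V\setminus\{1\}$. It is attained by the rates $(0,0,H(X|E),H(\nu_1),H(\nu_3))$, which satisfy (3.2) in the order 3, 4, 5, followed by the other active user. Now apply Proposition 3.1. ∎

*Proof of Theorem 4.1.* Compute the coding problem of Theorem 4.2 and the integer $N_0$ of Theorem 6.1 below. Output the source (4.3) with $N\ge\max\{N_0,\,4(\Delta+5)/\gamma\}$. The two cases follow from Theorems 5.1 and 6.1. ∎

## V. Upper Bound and Suboptimality of Omniscience

A solution of the coding problem lets the helpers align their codes, as in Example 2.1.

**Theorem 5.1.** *If the coding problem is feasible, the source (4.3) satisfies*
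$$R_S\le R_{CO}-\tfrac14N\gamma+5.$$

*Proof.* See Appendix A. ∎

## VI. Lower Bound and Optimality of Omniscience

**Theorem 6.1.** *From a coding problem one can compute an integer $N_0$ with the following property. If the problem is infeasible and $N\ge N_0$, the source (4.3) satisfies $R_S=R_{CO}$.*

The theorem follows at once from the two lemmas below and the bound $R_S\le R_{CO}$. Given a pair $(W,X^n)$, we call a memoryless channel output *fresh* if it is conditionally independent of $W$ given $X^n$.

### A. Structure of Capacity-Achieving Schemes

At capacity, the active users can say almost nothing about the source. Every scheme therefore reduces to a code for $X^n$.

**Lemma 6.1.** *For any $C_S$-achieving scheme for (4.3), let $W:=(F,\ Z_4^n+X^n,\ Z_5^n+\psi_3X^n)$. With fresh outputs $\psi_iX^n+\nu_i^n$ and $E^n$,*
$$H(\psi_iX^n\mid W,\ \psi_iX^n+\nu_i^n)=o(n),\qquad i=1,2,3, \tag{6.1}$$
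$$\log|F|\ge nR_{CO}-H(X^n|W,E^n)-o(n). \tag{6.2}$$

*Proof.* See Appendix B-2. ∎

### B. A Threshold Converse

The bound (4.2) only limits the hidden entropy to about $\alpha N$ bits per sample. The next lemma shows that the hash $MX$, which is only slightly longer than this, removes all of it.

**Lemma 6.2.** *From a coding problem one can compute $N_0$ such that, if the problem is infeasible and $N\ge N_0$, then every sequence of pairs $(W,X^n)$ satisfying (6.1) has $H(X^n|W,E^n)=o(n)$ for fresh $E^n$.*

*Proof.* See Appendix B-3. ∎

The proof takes two samples from the posterior and plants the set on which they differ inside a random set. Planting is borrowed from proofs of the spread lemma [12]. The unpredictable part of the difference is then absorbed into the noise $\nu_i$, and (4.2) is applied to the predictable part.

## VII. Undecidability of the Coding Problem

### A. Preliminaries on Subgroup Tests

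Let $\mathcal S$ be a finite set, $\mathcal W$ a finite set of words in the free group on $\mathcal S$, and $\mathcal G$ a family of subsets of $\mathcal W$. When the free group acts on a finite set, call a point *good* if the set of words in $\mathcal W$ that fix it belongs to $\mathcal G$.

**Proposition 7.1 ([9], [10]).** *From $\mathfrak M$ one can compute $(\mathcal S,\mathcal W,\mathcal G)$ and a rational $\lambda_0>0$ such that the following holds. If $\mathfrak M$ halts, some action on a nonempty finite set has only good points. Otherwise, in every finite action, at least a fraction $\lambda_0$ of the points are not good.*

This is the undecidability of approximating the sofic value of a subgroup test. It combines the main theorem of [10], stated as Theorem 7.4 in [9], with the reduction from tailored games to subgroup tests in [9]. We have merged the challenges of a test by calling a point good when it passes all those of positive probability.

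### B. From Actions to Linear Constraints

Let $L\ge12$. A *block space* $\mathcal C\subseteq\mathbb F_2^k$ is a direct sum of even-weight codes whose lengths are distinct and lie in $[L,2L)$. The $kn$ coordinates of $\mathcal C^n$ are thus divided into *blocks*, one for each position and each summand.

A permutation $\pi$ of these coordinates is *admissible* if it maps blocks onto blocks. Write $(\pi a)_j=a_{\pi(j)}$ and $U_\pi:=\{(a,\pi a):a\in\mathcal C^n\}$.

**Lemma 7.1.** *From $\mathfrak M$ one can compute a block space $\mathcal C$, linear maps $\varphi_1,\varphi_2$ on $\mathcal C\times\mathcal C$, and a rational $\lambda>0$ with the following property. Let $\operatorname{def}(\pi)$ be the rank of $\varphi_2$ on $U_\pi\cap\ker\varphi_1$. If $\mathfrak M$ halts, then $\operatorname{def}(\pi)=0$ for some $n$ and some admissible $\pi$. Otherwise $\operatorname{def}(\pi)\ge\lambda n$ for all $n$ and all admissible $\pi$.*

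*Proof.* See Appendix C-1. ∎

### C. Rigidity under Weak Observation

It remains to force an arbitrary code to resemble some $U_\pi$. In this subsection, entropies are in nats.

For a random pair $(\mathsf A,\mathsf B)\in\mathcal C^n\times\mathcal C^n$, let $\xi:=(-1)^{\mathsf A}$ and $\eta:=(-1)^{\mathsf B}$, and put $m:=kn$. Let $Y_{u,v}$ be $(\sqrt u\,\xi,\sqrt v\,\eta)$ plus independent standard Gaussian noise.

If $\mathsf B=\pi\mathsf A+c$, then every bit is observed twice, so
$$I(\mathsf A,\mathsf B\wedge Y_{s,s})\le\tfrac m2\ln(1+2s)\le\big(s-s^2+\tfrac43s^3\big)m. \tag{7.1}$$
Essentially no other bijection reveals so little.

**Lemma 7.2.** *Let $0<s\le1/4$, and suppose that*
$$H(\mathsf A|\mathsf B)+H(\mathsf B|\mathsf A)\le s^3m,\qquad H(\mathsf A,\mathsf B\mid Y_{s,s})\ge\ln|\mathcal C^n|-(s-s^2+4s^3)m. \tag{7.2}$$
*Then there are a random variable $G$, an admissible $\pi$ and a vector $c\in\mathcal C^n$ determined by $G$, and a uniform $\hat{\mathsf A}\in\mathcal C^n$ independent of $G$, such that $(\mathsf A,\mathsf B)$ and $(\hat{\mathsf A},\pi\hat{\mathsf A}+c)$ differ in $O(s^{1/4})n$ positions on average. The implied constant is computable from $k$.*

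*Proof.* See Appendix C-2. ∎

Theorem 4.2 is deduced from these two lemmas in Appendix C-3.

## VIII. Challenges

### A. Limitation

The construction uses the fact that helpers need not learn the key. They can therefore be kept ignorant of $E$, and Lemma 6.1 depends on this. Whether the optimality of omniscience is decidable when $A=V$ is not answered here.

The alphabets of our sources also grow with $\mathfrak M$ and $\Delta$. The theorem therefore does not address fixed alphabets, and its gap is additive rather than multiplicative.

### B. Potential Improvements

User 5 serves only to impose the third constraint in Definition 4.1. If the relations of Lemma 7.1 could instead be tested by the channel $P_{Y|X}$, the same argument would give undecidability for four terminals. This seems to require a version of Lemma 7.2 whose error is nearly linear in the deviation from the exact optimum. We do not have such a version.

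## Appendix A. Proof of Theorem 5.1

Let $U\subseteq\Gamma^{m}$ satisfy (4.1), and let $n$ be a multiple of $m$. Let $U_n\subseteq\Sigma^n=\Gamma^{Nn}$ be the direct sum of $Nn/m$ copies of $U$.

**Correcting the noise.** Call a sequence in $\Sigma_i^n$ *typical* if at most $2\epsilon n$ of its entries lie outside $\mathcal N_i^N$. The noise $\nu_i^n$ is typical with probability tending to one. By (4.1), two elements of one coset of $\psi_iU_n$ that agree modulo $\mathcal N_i^{Nn}$ are equal. Hence each coset contains at most $2^{n+2\epsilon Ndn}$ typical sequences.

Put $\ell:=2n+\lceil2\epsilon Ndn\rceil$. A uniformly random linear map into $\mathbb F_2^\ell$ separates a given typical sequence from all the other typical sequences in its coset, except with probability at most $2^{-n}$. By Fano's inequality, there are fixed linear maps $J$ and $J'$ into $\mathbb F_2^\ell$ such that
$$\Lambda x:=(x\bmod U_n,\ Jx,\ J'\psi_3x),\qquad\Lambda'z:=(z\bmod\psi_3U_n,\ J'z)$$
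satisfy
$$H(\nu_1^n|\Lambda\nu_1^n)+H(\nu_2^n|\Lambda\nu_2^n)+H(\nu_3^n|\Lambda'\nu_3^n)=o(n). \tag{A.1}$$
Note that $\Lambda x$ determines $\Lambda'\psi_3x$. By (4.1), the hidden entropy is
$$e_n:=H(X^n|\Lambda X^n,E^n)\ge Nn(\alpha+\gamma)-\beta n-2\ell\ge n\big(\tfrac14N\gamma-5\big)-2 .$$

**The reduced source.** Treat
$$\bar Z_V:=(Z_1^n,\ Z_2^n,\ \Lambda X^n,\ \Lambda Z_4^n,\ \Lambda'Z_5^n)$$
as one sample of a new source. Its last two components are functions of the first three, so $H(\bar Z_V)=nH(Z_V)-e_n$.

Apply (3.2) in the same order as in Lemma 4.1. The rates
$$r_3=H(\Lambda X^n|E^n)=nH(X|E)-e_n,\qquad r_4=nH(\nu_1),\qquad r_5=nH(\nu_3)$$
suffice for the helpers. From the helpers' components, user 2 obtains $\Lambda\nu_1^n$ and $\Lambda'\nu_3^n$, and user 1 obtains the corresponding images of $\nu_2^n$ and $\nu_3'^{\,n}$. By (A.1), we may take $r_1=r_2=o(n)$.

The new source thus has omniscience rate at most $nR_{CO}-e_n+o(n)$. By Proposition 3.1, it yields keys of rate at least $nC_S-o(n)$ at this discussion rate. Divide by $n$ and let $n$ grow slowly with the total block length. This gives a $C_S$-achieving scheme with the claimed discussion rate. ∎

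## Appendix B. Proofs for Section VI

### 1. Replacing a Channel Output by a Fresh One

We use Marton's inequality [13]. If $Q$ is a product distribution on $m$ coordinates, then any $P$ can be coupled with $Q$ at expected Hamming distance at most $\sqrt{m\,D(P\|Q)}$. This form is valid in both bits and nats.

**Lemma B.1.** *Let $X$ and $O$ be random sequences whose common length $m$ is determined by $G$. Let $\omega$ be a channel with finite output alphabet $\mathcal O$, and put $\delta:=\mathbb E\,D(P_{O|X,G}\|\omega^m(\cdot|X))$. Let $\hat O$ have conditional distribution $\omega^m(\cdot|X)$ given $(X,G)$. Then, for any function $\zeta$ of $X$ and any $\tau\in(0,1]$,*
$$|H(\zeta|G,O)-H(\zeta|G,\hat O)|\le2\tau\,\mathbb Em+\sqrt{\delta\,\mathbb Em}\,\log\frac{|\mathcal O|}\tau .$$

*Proof.* Couple $O$ and $\hat O$ conditionally on $(X,G)$ by Marton's inequality. By the Cauchy–Schwarz inequality, their expected distance is at most $\sqrt{\delta\,\mathbb Em}$.

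Describe either sequence given the other with the product weights $\frac1{1+\tau}$ for an agreement and $\frac{\tau}{(1+\tau)|\mathcal O|}$ for each different symbol. These weights sum to at most one, so both $H(O|G,\hat O)$ and $H(\hat O|G,O)$ are at most the right-hand side. The claim follows. ∎

### 2. Proof of Lemma 6.1

We drop the superscript $n$ from the source variables. Until the last step, $\nu_i$ and $E$ denote the actual source components.

**Consequences of achieving capacity.** The probability of $(u_V,z_V,f)$ is $P(z_V)$ times a product of factors, the $i$th depending only on $(u_i,z_i,f)$. The same holds for every prefix of $f$. This has two consequences:

- $I(U_1Z_1\wedge U_2Z_2|F)=I(Z_1\wedge Z_2|F)$;
- given $F^{t-1}$, the message $F_t$ depends on $Z_V$ only through the source of its sender.

By recoverability, secrecy and Fano's inequality, $I(Z_1\wedge Z_2|F)\ge nC_S-o(n)$. Since $nC_S$ is the entropy of each of $Z_1$ and $Z_2$,
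$$I(F\wedge Z_1)+I(F\wedge Z_2)+H(Z_1|F,Z_2)+H(Z_2|F,Z_1)=o(n). \tag{B.1}$$

Put $\iota_t:=I(F_t\wedge Z_V|F^{t-1})$, and let $\iota$ be the sum of $\iota_t$ over the messages of users 1 and 2. For a message of user $j$ we have $\iota_t=I(F_t\wedge Z_j|F^{t-1})$. Hence $\iota\le I(F\wedge Z_1)+I(F\wedge Z_2)=o(n)$. The chain rule also gives
$$I(F\wedge Z_V\mid Z_3,Z_4,Z_5)\le\iota, \tag{B.2}$$
because the messages of the helpers contribute zero.

**Decodability.** Let $P:=(Z_4,\nu_1)$ and $Q:=(X,E,Z_5,\nu_2,\nu_3,\nu_3')$. These are independent because of $\Theta$, and together they are equivalent to $Z_V$. The message $F_t$ changes their conditional mutual information by
$$\iota_t-I(F_t\wedge P|F^{t-1})-I(F_t\wedge Q|F^{t-1}).$$
This is at most $\iota_t$. It is at most zero for a helper, whose source is a function of $P$ or of $Q$. Thus $I(P\wedge Q|F)\le\iota$.

Since $(Q,Z_4+\nu_1)$ determines $Z_2$, (B.1) gives
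$$H(Z_4|F,Z_4+\nu_1)\le H(\nu_1|F,Z_4+\nu_1,Q)+\iota\le H(\nu_1|F,Z_2)+\iota=o(n).$$
As $W$ contains $F$ and $Z_4+X$, it follows that $H(X|W,X+\nu_1)=o(n)$.

The case $i=2$ is symmetric. For $i=3$, use $P=(Z_5,\nu_3)$ and $Q=(X,E,Z_4,\nu_1,\nu_2,\nu_3')$ in the same way.

**Discussion rate.** By Lemma 4.1 and (B.1),
$$\begin{aligned}\log|F|&\ge I(F\wedge Z_V|Z_1)\\&=nR_{CO}-H(Z_2|F,Z_1)-H(X|F,Z_1,Z_2)\\&\ge nR_{CO}-H(X|W,E)-o(n).\end{aligned}$$
The last step uses that $(F,Z_1,Z_2)$ determines $(W,E)$.

**Freshness.** Let $O$ be $E$ or one of the $\psi_iX+\nu_i$. It is a memoryless channel output of $X$, and $(Z_4,Z_5)$ is independent of $(X,O)$. By (B.2),
$$I(O\wedge W|X)\le I(O\wedge F|Z_3,Z_4,Z_5)=o(n).$$
Apply Lemma B.1 with $G=W$, $m=n$ and $\tau\to0$ slowly. Replacing $O$ by a fresh output changes each entropy above by $o(n)$. ∎

### 3. Proof of Lemma 6.2

We again drop the superscript $n$, so that $X=(X_1,\dots,X_n)\in\Sigma^n$. The constants in $O(\cdot)$ are computable from the coding problem and do not depend on $N$ or $n$.

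Let $X'$ be a conditionally independent copy of $X$ given $(W,E)$. Put
$$S:=\{t:X_t\ne X_t'\},\qquad\sigma:=\mathbb E|S|.$$
It suffices to prove $\sigma=o(n)$, because
$$H(X|W,E)=H(X|W,E,X')\le nh(\sigma/n)+Nd\,\sigma .$$

**Step 1: Each difference requires a collision.** By symmetry, the sequence $M$ of hash maps is uniform and independent of $(W,X',Y)$. It satisfies $M_t(X_t+X_t')=0$ for all $t$, which imposes $\beta|S|$ independent linear constraints. Therefore
$$H(X|W,X',Y)\ge I(X\wedge M|W,X',Y)\ge\beta\sigma. \tag{B.3}$$

**Step 2: Planting.** Let $\rho:=\epsilon\gamma/(16\alpha)\le\epsilon/2$. Let $T_0$ contain each $t$ with probability $\rho$, independently of everything else, and put $T:=S\cup T_0$. Then
$$\mathbb E\,D(P_{T|S}\|P_{T_0})=\sigma\log(1/\rho)=O(\sigma). \tag{B.4}$$

Write $T_{<t}:=T\cap\{1,\dots,t-1\}$ and
$$p_t:=\Pr(t\in T\mid W,X,T_{<t}).$$
Then $p_t\ge\rho$ and $\sum_t\mathbb E(p_t-\rho)\le\sigma$. Let
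$$\mathcal H:=\{t\in T:p_t>\epsilon\}.$$
Define $\mathcal H'$ in the same way with $X'$ in place of $X$, and put $J:=\mathcal H\cap\mathcal H'$.

The event $t\in T_0$ is independent of $p_t$. By Markov's inequality,
$$\mathbb E|\mathcal H\setminus S|\le\rho\sum_t\Pr(p_t>\epsilon)\le\frac{2\rho\sigma}\epsilon .$$
Since $X$ and $X'$ are exchangeable,
$$\mathbb E|J|+2\,\mathbb E|\mathcal H\setminus J|=\mathbb E|\mathcal H\cup\mathcal H'|\le\Big(1+\frac\gamma{4\alpha}\Big)\sigma. \tag{B.5}$$

The set $J$ is a subset of $\mathcal H$, which is determined by $(W,X,T)$. Likewise, it is a subset of $\mathcal H'$, which is determined by $(W,X',T)$. Hence
$$H(J|W,X,T)=O(\sigma),\qquad H(J|W,X',T)=O(\sigma). \tag{B.6}$$

**Step 3: A noisy copy of $X$.** Form $\tilde X$ by replacing $X_t$ with a uniform element of $\Sigma$ with probability
$$\epsilon_t:=\begin{cases}\epsilon&\text{if }p_t>\epsilon,\\ 1&\text{if }p_t\le\epsilon\text{ and }t\in T,\\ \dfrac{\epsilon-p_t}{1-p_t}&\text{if }p_t\le\epsilon\text{ and }t\notin T.\end{cases}$$
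Use new independent randomness at each position.

Given $(W,X,T_{<t})$ and the earlier replacements, position $t$ is replaced with probability exactly $\epsilon$. The replacements are therefore i.i.d. and independent of $(W,X)$. So $\psi_i\tilde X\bmod\mathcal N_i^{Nn}$ is statistically equivalent to a fresh output $\psi_iX+\nu_i$, and (6.1) applies to it.

Let
$$G:=(W,\ T,\ J,\ \tilde X_{J^c}).$$
On $J$ we have $\epsilon_t=\epsilon$. Given $G$, the residues of $\psi_i\tilde X_J$ are thus a degraded version of those of $\psi_iX_J$. Hence (6.1) implies
$$H\big(\psi_iX\ \big|\ G,\ \psi_iX_J\bmod\mathcal N_i^{N|J|}\big)=o(n),\qquad i=1,2,3. \tag{B.7}$$

**Step 4: Lower bound on $H(X|G,Y)$.** By (B.3), (B.4) and (B.6),
$$H(X|G,Y)\ge H(X|G,Y,X')\ge\beta\sigma-O(\sigma)-I(X\wedge\tilde X_{J^c}\mid W,X',Y,T,J).$$
We bound the last term by the divergence of $\tilde X_{J^c}$, given $(W,X,X',Y,T)$, from the following product distribution. For $t\in T\setminus J$, it is uniform. For $t\notin T$, it takes $X_t'$ and replaces it by a uniform symbol with probability $\epsilon_0:=(\epsilon-\rho)/(1-\rho)$. There are three cases.

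- If $t\in T\setminus\mathcal H$, then $\tilde X_t$ is uniform and contributes zero.
- If $t\in\mathcal H\setminus J$, it contributes at most $Nd$.
- If $t\notin T$, then $X_t=X_t'$ and $|\epsilon_t-\epsilon_0|\le2(p_t-\rho)$. The contribution is at most $\frac{(\epsilon_t-\epsilon_0)^2}{\epsilon_0(1-\epsilon_0)}\log e=O(p_t-\rho)$.

Summing over $t$,
$$H(X|G,Y)\ge\beta\sigma-Nd\,\mathbb E|\mathcal H\setminus J|-O(\sigma). \tag{B.8}$$

**Step 5: Upper bound on $H(X|G,Y)$.** The output $Y$ is fresh for $(W,X)$, and $\tilde X$ is generated from $(W,X,T)$ alone. By (B.4) and (B.6),
$$I(Y\wedge G|X)=I(Y\wedge T,J\mid W,X)=O(\sigma).$$
Apply Lemma B.1 to $X_J\in\Gamma^{N|J|}$ and $Y_J$, with $\delta=O(\sigma)$, $\mathbb Em\le2N\sigma$ and $\tau=N^{-1/2}$. It replaces $Y_J$ by an output $\hat Y_J$ that is fresh for $(G,X_J)$, at a cost of $O(\sqrt N\log N)\sigma$.

Next apply (4.2) to $X_J$ conditionally on each value of $G$. By (B.7), the average of $\Phi$ is $o(n)$, and also $H(X|G,X_J)=o(n)$. Therefore
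$$H(X|G,Y)\le H(X_J|G,Y_J)+o(n)\le\alpha N\,\mathbb E|J|+O(\sqrt N\log N)\sigma+o(n). \tag{B.9}$$

**Step 6: Conclusion.** Combine (B.8) and (B.9), and use $d\le2\alpha$ and (B.5):
$$N\Big(\alpha+\frac\gamma2\Big)\sigma\le\beta\sigma\le N\Big(\alpha+\frac\gamma4\Big)\sigma+O(\sqrt N\log N)\sigma+o(n).$$
For all $N$ above a computable $N_0$, this forces $\sigma=o(n)$. ∎

## Appendix C. Proofs for Section VII

### 1. Proof of Lemma 7.1

A *partial permutation matrix* is a 0–1 matrix with at most one 1 in each row and each column. The constants in $O(\cdot)$ are computable from the data of Proposition 7.1.

**Step 1: Polynomial equations.** A *color* $c$ is a set $\mathcal W_c\in\mathcal G$ together with a tag in $\{0,\dots,2|\mathcal W|\}$. Introduce noncommuting variables $x_g,\bar x_g$ for $g\in\mathcal S$ and $p_c$ for each color. Write each word as a monomial, using $\bar x_g$ for $g^{-1}$. Consider the following polynomials over $\mathbb F_2$:
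$$x_g\bar x_g+1,\qquad p_c^2+p_c,\qquad1+\sum_cp_c,$$
$$wp_c+p_c\quad(w\in\mathcal W_c),\qquad p_cwp_c\quad(w\in\mathcal W\setminus\mathcal W_c).$$

Suppose $\mathfrak M$ halts, and take an action with only good points. Join $i$ to $wi$ whenever $w\in\mathcal W$ and $wi\ne i$. This graph has degree at most $2|\mathcal W|$, so the tags can color it properly. Give each point its tag and the set of words that fix it. The permutation matrices of the action and the diagonal indicators $p_c$ make all the polynomials vanish.

Conversely, substitute $n\times n$ partial permutation matrices, and suppose that every polynomial has rank at most $r$. Each polynomial has $O(1)$ nonzero entries in each row and column, and hence $O(r)$ in total.

By the first polynomial, changing $O(r)$ entries makes $x_g$ a permutation matrix and $\bar x_g$ its inverse. An off-diagonal entry of $p_c$ gives a nonzero column of $p_c^2+p_c$, so deleting $O(r)$ entries makes $p_c$ diagonal. After these changes, each polynomial still has $O(r)$ nonzero entries.

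Let $i$ be a point whose column vanishes in all the polynomials. Then $(p_c)_{ii}=1$ for some $c$, and the last two families show that the words fixing $i$ are exactly $\mathcal W_c$. So all but $O(r)$ points are good. If $\mathfrak M$ does not halt, it follows that $r\ge\lambda n$ for a computable $\lambda>0$.

Finally, replace each occurrence of a variable $x$ by a new variable $x'$, and add the polynomial $x'+x$. This changes $\lambda$ by a computable factor. Now no variable occurs twice in any one polynomial.

**Step 2: Linear constraints.** Let $\mathcal C$ have one summand for each polynomial $f$, for each variable $x$, and for each pair $(f,x)$ with $x$ occurring in $f$. Take $L\ge12$ large enough to give them distinct lengths. For $(a,b)\in\mathcal C\times\mathcal C$, let $\mathrm{in}_l$ and $\mathrm{out}_l$ be the first coordinates of $a$ and of $b$ in summand $l$.

The map $\varphi_1$ lists the following linear forms:

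- every coordinate of $a$ other than the first two in each summand;
- $\mathrm{in}_{(f,x)}+\mathrm{in}_f$, if $x$ is the rightmost factor of its monomial in $f$;
- $\mathrm{in}_{(f,x)}+\mathrm{out}_{(f,x')}$, if $x'$ stands immediately to the right of $x$;
- $\mathrm{in}_x+\sum_f\mathrm{in}_{(f,x)}$, for each variable $x$.

The map $\varphi_2$ lists:

- $\mathrm{out}_x+\sum_f\mathrm{out}_{(f,x)}$, for each variable $x$;
- for each $f$, the sum over its monomials of $\mathrm{out}_{(f,x)}$ with $x$ the leftmost factor, a constant monomial contributing $\mathrm{in}_f$.

On $U_\pi\cap\ker\varphi_1$, every block of $a$ has the form $(z,z,0,\dots,0)$. An admissible $\pi$ preserves each summand because the lengths are distinct. So, as vectors in $\mathbb F_2^n$,
$$\mathrm{out}_l=\Pi_l\,\mathrm{in}_l$$
for a partial permutation matrix $\Pi_l$. Every choice of such matrices arises from some $\pi$: extend $\Pi_l$ to a permutation of the positions, and obtain a zero row by reading the third coordinate of a block. The space $U_\pi\cap\ker\varphi_1$ is freely parametrized by the vectors $\mathrm{in}_f$.

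If $\Pi_{(f,x)}=\Pi_x$ for all $f$ and these matrices solve the system, then $\varphi_2$ vanishes on this space.

For an arbitrary $\pi$, fix $f$, put $\mathrm{in}_f=z$, and set the other parameters to zero. Then $\mathrm{in}_x=\mathrm{in}_{(f,x)}$ for each $x$ in $f$. If $\varphi_2$ vanishes at this point, its first family gives $\mathrm{out}_{(f,x)}=\Pi_x\mathrm{in}_{(f,x)}$. Its second family then gives $f(\Pi)z=0$, where $f(\Pi)$ is $f$ evaluated at the matrices $\Pi_x$. Hence $\operatorname{def}(\pi)\ge\operatorname{rank}f(\Pi)$ for every $f$, and Step 1 finishes the proof. ∎

### 2. Proof of Lemma 7.2

Entropies are in nats. Matrix norms are Frobenius norms, and the constants in $O(\cdot)$ depend only on $k$.

**Step 1: A sub-Gaussian bound.** Let $\xi$ be the sign vector of a uniform even-weight word of length at least 12, and put $t_i=\tanh\theta_i$. Then
$$\mathbb Ee^{\langle\theta,\xi\rangle}=\Big(1+\prod_it_i\Big)\prod_i\cosh\theta_i\le e^{\|\theta\|^2/2}.$$
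Indeed, $\prod_i|t_i|\le\frac1{12}\sum_it_i^4$ by the arithmetic–geometric mean inequality. Also $\ln\cosh\theta_i\le\theta_i^2/2-t_i^4/12$, as one checks by differentiating.

The variational formula for divergence now shows that every distribution $P$ on $\mathcal C^n$ satisfies
$$\|\mathbb E_P\,\xi\|^2\le2D(P\|\mathrm{unif}). \tag{C.1}$$

**Step 2: Near equality along Gaussian paths.** Define
$$\delta:=\ln|\mathcal C^n|-\min\{H(\mathsf A),H(\mathsf B)\},\qquad\mathcal I(u,v):=I(\mathsf A,\mathsf B\wedge Y_{u,v}),$$
$$p(u,v):=\mathbb E\|\mathbb E[\xi|Y_{u,v}]\|^2,\qquad q(u,v):=\mathbb E\|\mathbb E[\eta|Y_{u,v}]\|^2 .$$
Let $K_{\xi\xi},K_{\eta\eta},K_{\eta\xi}$ be the posterior covariance matrices given $Y_{u,v}$. The I-MMSE identity [14] and its derivative [15] state that
$$\partial_u\mathcal I=\tfrac12(m-p),\qquad\partial_v\mathcal I=\tfrac12(m-q),$$
$$\partial_up=\mathbb E\|K_{\xi\xi}\|^2,\qquad\partial_vq=\mathbb E\|K_{\eta\eta}\|^2,\qquad\partial_vp=\mathbb E\|K_{\eta\xi}\|^2 .$$
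In particular $\mathcal I(u,v)\le(u+v)m/2$. By (C.1), the functions
$$\tilde p:=2\delta+(u+v)m-p,\qquad\tilde q:=2\delta+(u+v)m-q$$
are nonnegative.

Integrating along any monotone path from $(0,0)$ to $(s,s)$ gives
$$\mathcal I(s,s)=(s-s^2)m-2s\delta+\tfrac12\int(\tilde p\,du+\tilde q\,dv).$$
On the other hand, (7.2) gives $\mathcal I(s,s)\le(s-s^2+5s^3)m-\delta$. Hence $\delta\le10s^3m$, and the path integral is at most $10s^3m$. Every horizontal or vertical segment of $[0,s]^2$ lies on such a path. So the integrals of $\tilde p$ and $\tilde q$ over this square are each at most $10s^4m$. Also $p,q\le4sm$ on the square.

Draw $(u,v)$ independently of $(\mathsf A,\mathsf B)$ with density $36\,uv(s-u)(s-v)/s^6$, and put $G:=(u,v,Y_{u,v})$. The density vanishes on the boundary, and its partial derivatives are at most $9/s^3$ in absolute value. Integration by parts gives
$$\big|\mathbb E\|K\|^2-m\big|\le90sm\qquad\text{for }K\in\{K_{\xi\xi},K_{\eta\eta},K_{\eta\xi}\}, \tag{C.2}$$
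where expectations now include $(u,v)$. Since $\mathbb E\operatorname{tr}K_{\xi\xi}=m-\mathbb Ep$, and similarly for $\eta$,
$$\mathbb E\|K_{\xi\xi}-I\|^2+\mathbb E\|K_{\eta\eta}-I\|^2=O(s)m. \tag{C.3}$$

**Step 3: An orthogonal approximation.** Take a singular value decomposition $K_{\eta\xi}=\sum_r\sigma_ry_rx_r^{\mathsf T}$, and let $R:=\sum_ry_rx_r^{\mathsf T}$. This is an orthogonal matrix determined by $G$.

A covariance is at most the average of the two variances, so $\sigma_r\le1+e_r$, where
$$e_r:=\tfrac12\big[x_r^{\mathsf T}(K_{\xi\xi}-I)x_r+y_r^{\mathsf T}(K_{\eta\eta}-I)y_r\big].$$
By (C.3), $\mathbb E\sum_re_r^2=O(s)m$. By (C.2) and the Cauchy–Schwarz inequality,
$$\mathbb E\sum_r\sigma_r\ge\mathbb E\sum_r\sigma_r^2-\mathbb E\sum_r\sigma_re_r\ge m-O(\sqrt s)m .$$
Separating the conditional means from the fluctuations,
$$\mathbb E\|\eta-R\xi\|^2\le2m-2\,\mathbb E\sum_r\sigma_r+2\,\mathbb E(p+q)=O(\sqrt s)m .$$

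Moreover, $\mathbb E\,D(P_{\mathsf A|G}\|\mathrm{unif})\le\delta+sm=O(s)m$. By Marton's inequality, applied given $G$, there is an $\hat{\mathsf A}$, uniform on $\mathcal C^n$ given $G$, that differs from $\mathsf A$ in $O(\sqrt s)n$ positions on average. Put $\hat\xi:=(-1)^{\hat{\mathsf A}}$, $\ell:=R\hat\xi$ and
$$\varepsilon_j^2:=\mathbb E[(\eta_j-\ell_j)^2\mid G].$$
Then $\mathbb E\sum_j\varepsilon_j^2=O(\sqrt s)n$, and so
$$\mathbb E\sum_j\varepsilon_j=O(s^{1/4})n. \tag{C.4}$$

**Step 4: Rounding to coordinates.** Fix $G$. We use a simple form of the fact that a linear function close to a Boolean one is close to a signed coordinate [16].

Any eleven coordinates of $\hat\xi$ are independent uniform signs. Therefore
$$\mathbb E\ell_j^2=1,\qquad\mathbb E\ell_j^4=3-2\sum_iR_{ji}^4,\qquad\mathbb E\ell_j^6\le15.$$
Since $\eta_j^2=1$,
$$2\Big(1-\sum_iR_{ji}^4\Big)=\mathbb E(\ell_j^2-1)^2\le\mathbb E\big[|\ell_j-\eta_j|(1+|\ell_j|)^3\big]\le(1+15^{1/6})^3\varepsilon_j\le18\varepsilon_j .$$
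So there is an index $i(j)$ with $R_{j,i(j)}^2\ge1-9\varepsilon_j$. Let $(-1)^{c_j}$ be the sign of this entry. Then $\mathbb E(\ell_j-(-1)^{c_j}\hat\xi_{i(j)})^2\le18\varepsilon_j$. Using $\varepsilon_j\le2$,
$$\Pr(\mathsf B_j\ne\hat{\mathsf A}_{i(j)}+c_j)\le\tfrac14(2\varepsilon_j^2+36\varepsilon_j)\le10\varepsilon_j. \tag{C.5}$$

**Step 5: Blocks are preserved.** Call a block of $\mathsf B$ *accurate* if $\varepsilon_j<1/(40L)$ for all its coordinates. On accurate blocks $R_{j,i(j)}^2>1/2$. The columns of $R$ have unit norm, so $j\mapsto i(j)$ is injective on the union of these blocks.

A block has fewer than $2L$ coordinates, and $\mathsf B$ has even weight on it. For an accurate block, (C.5) therefore gives
$$\sum_j\hat{\mathsf A}_{i(j)}=\sum_jc_j$$
with probability greater than $1/2$. A linear form in the uniform vector $\hat{\mathsf A}$ is either balanced or identically zero. This form must thus vanish on $\mathcal C^n$, and $\sum_jc_j=0$. Hence the image of the block is a union of blocks. Its size is less than $2L$, so it is a single block, of the same length.

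Extend $j\mapsto i(j)$ to an admissible permutation $\pi$, and reset $c$ to zero on the inaccurate blocks. There are at most $40L\sum_j\varepsilon_j$ of these. The lemma follows from (C.4) and (C.5). ∎

### 3. Proof of Theorem 4.2

Take $\mathcal C,\varphi_1,\varphi_2,\lambda$ from Lemma 7.1, and let $d_0:=\dim\mathcal C$. We work in nats until the last step. For a random pair $\mathsf X=(\mathsf A,\mathsf B)\in\mathcal C^n\times\mathcal C^n$, put
$$\Phi_0:=H(\mathsf A|\mathsf B)+H(\mathsf B|\mathsf A)+H(\varphi_2\mathsf X|\varphi_1\mathsf X).$$

**The non-halting case.** Suppose $\mathfrak M$ does not halt and (7.2) holds. Let $\hat{\mathsf X}:=(\hat{\mathsf A},\pi\hat{\mathsf A}+c)$ be given by Lemma 7.2, and put $\Xi:=\mathsf X+\hat{\mathsf X}$. Since $\Xi$ is sparse on average, $H(\Xi)=O(s^{1/4}\ln(1/s))n$. Given $G$, the vector $\hat{\mathsf X}$ is uniform on a coset of $U_\pi$. Lemma 7.1 therefore gives
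$$H(\varphi_2\mathsf X|\varphi_1\mathsf X)\ge H(\varphi_2\hat{\mathsf X}|\varphi_1\hat{\mathsf X},G)-H(\Xi)\ge\big(\lambda\ln2-O(s^{1/4}\ln(1/s))\big)n .$$
From $k$ and $\lambda$, compute a rational $s\in(0,1/4]$ so small that the right-hand side exceeds $s^3m$. Then (7.2) is incompatible with $\Phi_0\le s^3m$.

If instead $\Phi_0>s^3m$, use $H(\mathsf X)\le\ln|\mathcal C^n|+\Phi_0$ and $s-s^2+4s^3\le s$. In either case, every distribution satisfies
$$H(\mathsf X|Y_{s,s})\le nd_0\ln2-(s-s^2+4s^3)m+C\,\Phi_0,\qquad C:=1+s^{-2}. \tag{C.6}$$

**A finite channel.** Choose a binary-input channel with finite output alphabet and rational probabilities whose mutual information is within $s^3/4$ of that of the Gaussian channel with signal-to-noise ratio $s$, for every input distribution. Fine quantization followed by rational approximation gives such a channel. It can be found by search, because the error is a computable continuous function on the compact set of input distributions.

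Replace the $2m$ Gaussian observations by this channel, one at a time. Conditioning on the other observations shows that each replacement changes the equivocation by at most $s^3/4$, whatever the distribution of $\mathsf X$. The total change is at most $s^3m/2$.

**The coding problem.** Let
$$\Gamma:=\mathcal C\times\mathcal C\times\mathbb F_2^{2d_0},\qquad d=4d_0,$$
with elements $(a,b,z)$. Let $P_{Y|X}$ apply the finite channel to each bit of $a$ and $b$. Put
$$\mathcal N_1:=\{(a,0,0)\},\qquad\mathcal N_2:=\{(0,b,0)\},\qquad\psi_3(a,b,z):=(\varphi_1(a,b),\varphi_2(a,b),z).$$
Let $\Gamma_3$ be the image of $\psi_3$, and let $\mathcal N_3$ consist of its elements of the form $(0,\cdot,0)$. Then $\Phi$ is the average of $\Phi_0$ conditioned on the $z$-component.

If $\mathfrak M$ does not halt, apply (C.6) conditionally on that component. This gives $H(X|Y)\le\alpha_-n+C\,\Phi(X)$, where
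$$\alpha_-:=3d_0\ln2-k\big(s-s^2+\tfrac72s^3\big).$$

If $\mathfrak M$ halts, take $\pi$ with $\operatorname{def}(\pi)=0$, and let $U:=U_\pi\times(\mathbb F_2^{2d_0})^n$. The three intersections in (4.1) are trivial. By (7.1), applied on each coset, $H(X|X\bmod U,Y)\ge\alpha_+n$, where
$$\alpha_+:=3d_0\ln2-k\big(s-s^2+\tfrac{11}6s^3\big).$$

Since $d_0\ge11k/12$ and $s\le1/4$, we have $2d_0<\alpha_-/\ln2<\alpha_+/\ln2<3d_0$. Choose rationals $\alpha$ and $\gamma$ with
$$\frac{\alpha_-}{\ln2}\le\alpha<\alpha+\gamma\le\frac{\alpha_+}{\ln2}.$$
Then $\gamma\le\alpha\le d\le2\alpha$, and all the data have been computed from $\mathfrak M$. ∎
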